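\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Binary Words Are Logarithmically Close\\ to Shuffle Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study how many letters must be deleted from a binary word of length~$n$ before it can be split into $r$~identical subsequences.
Axenovich, Person, and Puzynina showed that $o(n)$ deletions suffice, with a saving of a power of~$\log n$, and Bukh showed that $\Omega(n^{1/3})$ can be needed when~$r=2$.
We prove that, for $r=4$ and for every~$r\geq6$, a logarithmic number suffices.
More precisely, for large~$n$ the worst case is $r\log n/\log r$ up to an absolute constant factor.
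The identical subsequences are read off a staircase with few edges that approximates the lattice path of the word, and that minimizes a weighted area.
We also show that no logarithmic bound holds over larger alphabets.
The cases $r=3$ and $r=5$ are not settled.
\end{abstract}
\maketitle

\section{Introduction}

\emph{Multiple twins} in a word are pairwise disjoint subsequences that spell the same word.
When there are~$r$ of them, they are called \emph{$r$-twins}, and a word that is entirely covered by $r$-twins is a \emph{shuffle $r$th power}.
Write $g_r(W)$ for the least number of letters of~$W$ left uncovered by $r$-twins, and $g_r(n)$ for the maximum of~$g_r(W)$ over binary words of length~$n$.
In 2013, Axenovich, Person, and Puzynina~\cite{APP} used a regularity lemma for words to prove that, for every fixed~$r\geq2$,
\[ g_r(n)=O\bigl(n\,(\log\log n)^{2/3}(\log n)^{-1/3}\bigr). \]
They also observed that geometrically decreasing runs give $g_2(n)=\Omega(\log n)$, and they left the true order of the error term open.

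Later work has dealt with large alphabets~\cite{BZ}, with random words~\cite{DGR,HP}, and with the case~$r=2$.
In that case, Bukh raised the lower bound to $g_2(n)=\Omega(n^{1/3})$; see \cite{BR} for a proof and \cite{GPR} for an account.
For binary words and~$r\geq3$, we know of no published improvement on the upper bound above.

The present work determines the order of~$g_r(n)$ for all $r\geq3$ other than 3 and~5.
Our main result (Theorem~\ref{thm:main}) is that, for $r=4$ and every~$r\geq6$, and for $n$ large in terms of~$r$,
\[ \frac12\,\frac{r\ln n}{\ln r}\;\leq\; g_r(n)\;\leq\; C\,\frac{r\ln n}{\ln r}, \]
with an absolute constant~$C$.
Thus geometrically decreasing runs are essentially the worst case, and four twins are much easier to find than two.

Our twins spell a word with only $O(\log n)$ runs, and they take turns in collecting each run.
Such a staggered schedule already appears in~\cite{APP}, on factors with nearly constant letter densities, and the greedy algorithm of He, Huang, Nam, and Thaper~\cite{HHNT} produces one for two twins.
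The new point is to choose the run lengths by minimizing a weighted area, which needs no regularity of the word.
The first-order condition for the minimum is of the same kind as Lloyd's condition for optimal quantizers~\cite{Lloyd}, and our comparison arguments are in the spirit of those used for minimal configurations in the Frenkel--Kontorova model~\cite{AL}.
The proofs are self-contained.

\subsection{Setting and notation}

Fix a binary word~$W$ of length~$n\geq2$, with $X$~zeros and $Y$~ones.
Let $\gamma$ be the polygonal path from $(0,0)$ to~$(X,Y)$ that takes a unit step east for each~0 and north for each~1.
Set
\[ \varphi(x)=\min\{y:(x,y)\in\gamma\},\qquad \psi(y)=\min\{x:(x,y)\in\gamma\}. \]
A point $(x,y)$ of $[0,X]\times[0,Y]$ is \emph{below}~$\gamma$ if $y<\varphi(x)$ and \emph{above}~$\gamma$ if $x<\psi(y)$.
Otherwise, it lies on~$\gamma$.

A \emph{staircase} is a sequence of real points $Q_0=(0,0),Q_1,\dots,Q_{2m}=(X,Y)$ whose \emph{edges} $e_j=Q_{j-1}Q_j$ point east for odd~$j$ and north for even~$j$.
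The length~$\ell_j$ of~$e_j$ may be zero.
The points $Q_1,\dots,Q_{2m-1}$ are the \emph{corners}.
For $a,b\in[0,1]$, the point with \emph{coordinates $(a,b)$ at~$Q_j$} is
\[ Q_j+a\,(Q_{j-1}-Q_j)+b\,(Q_{j+1}-Q_j). \]
The \emph{region}~$R(Q_j)$ is the set of those~$(a,b)$ for which this point is below~$\gamma$ if $j$~is odd, and above~$\gamma$ if $j$~is even.
The set~$\bar R(Q_j)$ is defined likewise, with points of~$\gamma$ allowed too.
The following facts hold because $\gamma$~is monotone.
\begin{itemize}
\item If $R(Q)$ contains~$(a,b)$, it contains every coordinatewise smaller pair.
\item If $\gamma$ meets an edge at a fraction~$d$ of its length from its end~$Q$, then every point of~$R(Q)$ has coordinate less than~$d$ along that edge. We call~$d$ a \emph{crossing distance} from~$Q$. In particular, $R(Q)$~is empty if~$Q\in\gamma$.
\item Lengthening an edge at its far end from~$Q$ can only shrink~$R(Q)$.
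\end{itemize}
The \emph{marks} are the $r$~pairs $\bigl(\frac{r-i}{r},\frac{i-1}{r}\bigr)$ for $1\leq i\leq r$.
A staircase is \emph{$r$-fair} if no region contains a mark.

To \emph{push} an edge~$e_j$ by~$t$ is to translate it by~$t$ in the direction of~$e_{j+1}$.
This lengthens~$e_{j-1}$ and shortens~$e_{j+1}$ by~$t$.
Reversing~$W$ and exchanging its two letters reverses the order of the edges and preserves the other notions above.
We call this the \emph{mirror symmetry}.

\subsection{Outline and contributions}

Section~\ref{sec:twins} reduces the problem to finding a fair staircase with few edges.
Section~\ref{sec:cost} introduces staircases of least cost and the inequalities that they satisfy.
Such a staircase need not be fair, but we show that it becomes fair once some of its edges are pushed.
This is done for even~$r\geq4$ in Section~\ref{sec:even}, for odd~$r\geq7$ in Section~\ref{sec:odd}, and with the optimal dependence on~$r$ in Section~\ref{sec:many}.
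These three sections are independent of one another.
Section~\ref{sec:lower} gives the lower bounds and completes the proof of the main theorem.

\subsection{A worked example}

Take $r=4$ and $W=(01)^710$, and let the staircase go 4~east, 8~north, and 4~east.
The marks at the corner~$(4,0)$ give the points $(1,0)$, $(2,2)$, $(3,4)$, $(4,6)$, none of which is below~$\gamma$.
The marks at~$(4,8)$ give $(4,2)$, $(5,4)$, $(6,6)$, $(7,8)$, none of which is above~$\gamma$.
So the staircase is 4-fair.
Giving the $i$th quarter of each edge to the $i$th twin splits~$W$ into four copies of~$0110$:
\[
\begin{array}{c|cccccccccccccccc}
W&0&1&0&1&0&1&0&1&0&1&0&1&0&1&1&0\\
\text{twin}&1&1&2&1&3&2&4&2&1&3&2&3&3&4&4&4
\end{array}
\]

\section{From staircases to twins}\label{sec:twins}

\begin{lemma}\label{lem:twins}
If there is an $r$-fair staircase with $2m$~edges, then $g_r(W)\leq4mr$.
\end{lemma}

\begin{proof}
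Identify the $k$th zero of~$W$ with the interval $[k-1,k]$ of the $x$-axis, and the $k$th one with the same interval of the $y$-axis.
Cut each edge into $r$~equal parts.
The projection of the $i$th part of~$e_j$ on the parallel axis contains at least $\max(0,\lfloor\ell_j/r\rfloor-1)$ of these intervals.
Give exactly this many of the corresponding letters to the $i$th twin.
No letter is used twice, and at most $2r$~letters are lost per edge.

It remains to check that each twin meets its letters in the order of the edges.
This is clear for two parallel edges.
Let $e_j$ be horizontal, and let~$(x,y)$ be the point given by the $i$th mark at~$Q_j$.
The zeros that the $i$th twin takes from~$e_j$ lie in~$[0,x]$, and the ones that it takes from later edges lie in~$[y,Y]$.
By fairness $\varphi(x)\leq y$, so all these zeros precede all these ones.
Vertical edges are treated in the same way.
\end{proof}

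\section{Staircases of least cost}\label{sec:cost}

\subsection{The cost}

Define
\[ D(x,y)=\int_0^x\varphi+\int_0^y\psi-xy. \]
As in Young's inequality, this is the area enclosed by~$\gamma$ and the horizontal and vertical segments from~$(x,y)$ to~$\gamma$.
It is nonnegative, at most~$XY$, and zero exactly on~$\gamma$.
It is an integer at lattice points, and it satisfies
\begin{equation}\label{eq:rect}
D(x,y')+D(x',y)-D(x,y)-D(x',y')=(x'-x)(y'-y).
\end{equation}

Consider positive weights $\omega_1,\dots,\omega_{2m-1}$ such that $\omega_m=1$ and such that the first ten and the last ten exceed~$n^2$.
The \emph{cost} of a staircase with $2m$~edges is $\sum_j\omega_jD(Q_j)$.

\begin{lemma}\label{lem:ends}
There is a staircase of least cost whose first ten and last ten corners lie on~$\gamma$.
\end{lemma}

\begin{proof}
A staircase of least cost exists by compactness.
Replace each corner~$(x,y)$ by $(\lfloor x+z\rfloor,\lfloor y+z'\rfloor)$, where $z$ and~$z'$ are independent and uniform in~$[0,1)$.
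The result is a staircase.
Its expected cost is unchanged, because the two integrals in~$D$ are affine between consecutive integers.
Hence some staircase of least cost has integer corners.

The staircase with $Q_j=(0,0)$ for~$j<m$ and $Q_j=(X,Y)$ for~$j>m$ has cost at most $XY\leq n^2$.
So, in the integer staircase of least cost, $D(Q_j)<1$ whenever $\omega_j>n^2$, and then $D(Q_j)=0$.
\end{proof}

From now on, a \emph{minimal} staircase is one given by Lemma~\ref{lem:ends}.
All our modifications take place within three edges of a corner with nonempty region, so they never reach the first or the last edge.

\subsection{Where the edges cross the path}

\begin{lemma}\label{lem:cross}
In a minimal staircase, for $2\leq j\leq2m-1$, the point
\[ P_j=\frac{\omega_{j-1}Q_{j-1}+\omega_jQ_j}{\omega_{j-1}+\omega_j} \]
lies on~$\gamma$.
\end{lemma}

\begin{proof}
By the mirror symmetry, we may assume that $e_j$~is horizontal, say at height~$y$.
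Write~$x(P)$ for the abscissa of a point~$P$.
Moving a horizontal edge~$e_i$, with~$i\geq3$, from height~$y$ to height~$y'$ changes the cost by
\begin{equation}\label{eq:move}
(\omega_{i-1}+\omega_i)\int_y^{y'}\bigl(\psi(z)-x(P_i)\bigr)\,dz.
\end{equation}
Suppose that $P_j$~is below~$\gamma$.
Then $y<Y$, and $\psi(z)<x(P_j)$ for $z$ slightly larger than~$y$.
Raise slightly all horizontal edges~$e_i$ at height~$y$ with~$i\geq j$.
This gives a staircase, and its cost is smaller because $x(P_i)\geq x(P_j)$.
If $P_j$~is above~$\gamma$, then~$y>0$, and lowering the horizontal edges~$e_i$ at height~$y$ with~$i\leq j$ gives the same contradiction.
\end{proof}

Thus the crossing distances from~$Q_j$ along $e_j$ and~$e_{j+1}$ can be taken to be
\[ p_j=\frac{\omega_{j-1}}{\omega_{j-1}+\omega_j},\qquad q_j=\frac{\omega_{j+1}}{\omega_j+\omega_{j+1}}. \]
Note also that both edges at a corner with nonempty region have positive length.

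\subsection{Pushing several edges at once}

\begin{lemma}\label{lem:push}
In a minimal staircase, let $I$ be an interval of indices in $[2,2m-2]$, and let $(a_j,b_j)\in\bar R(Q_j)$ for~$j\in I$. Then
\[
\sum_{j\in I}(\omega_{j-1}+\omega_j)(p_j-a_j)\,b_j\,\ell_j\ell_{j+1}\;\geq\;\sum_{j,\,j+1\in I}\omega_j\,b_jb_{j+1}\,\ell_{j+1}\ell_{j+2},
\]
and every term on the left is nonnegative.
\end{lemma}

\begin{proof}
Push each~$e_j$ with~$j\in I$ by $t_j=b_j\ell_{j+1}$.
Since $t_j\leq\ell_{j+1}$, the result is a staircase.

Suppose first that only~$e_j$ is pushed, and say that it is horizontal.
The point with coordinates~$(a_j,b_j)$ is below or on~$\gamma$, so
$x(P_j)\leq\psi(z)\leq x(Q_j)-a_j\ell_j$ at the heights~$z$ swept by~$e_j$.
By~\eqref{eq:move}, the change in cost lies between~0 and $(\omega_{j-1}+\omega_j)(p_j-a_j)\ell_jt_j$.
The same holds for a vertical edge.

The cost couples two different edges only through the term $-\omega_jxy$ of a common corner $Q_j=(x,y)$.
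So the total change is the sum of the individual changes minus $\sum\omega_jt_jt_{j+1}$.
By minimality, it is nonnegative.
\end{proof}

We mostly use this for two adjacent corners $Q$ and~$Q'$, in either order, with $R(Q)\neq\emptyset$.
After reflecting, translating, and rescaling the two axes, we may assume that $Q'=(0,0)$ and $Q=(1,0)$, that the other edge at~$Q$ ends at~$(1,1)$, and that the other edge at~$Q'$ ends at~$(0,-h)$.
We call this the \emph{standard position}.
It multiplies all areas by a constant, and \eqref{eq:rect} remains valid for the rescaled areas.
In standard position, we list the coordinate along the common edge first at both corners.
In that order, let $(p,q)$ and~$(p',q')$ be the crossing distances from $Q$ and~$Q'$.

\begin{corollary}\label{cor:pair}
Suppose that consecutive weights differ by a factor of at most~$\Lambda-1$.
For $(a,b)\in\bar R(Q)$ and $(u,v)\in\bar R(Q')$,
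\begin{align}
\Lambda(q'-v)\,uh+\Lambda(p-a)\,b&\geq ub,\label{eq:P1}\\
\Lambda(p'-u)\,vh+\Lambda(q-b)\,a&\geq avh.\label{eq:P2}
\end{align}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:push} and its mirror image to the two corners, and divide by the weight that appears on the right.
\end{proof}

\section{An even number of twins}\label{sec:even}

When all weights near an edge are equal, $\gamma$~bisects that edge, which is all that an even~$r$ requires.
So we let the weights change only rarely.

\begin{proposition}\label{prop:even}
There is a staircase with $O(\log n)$ edges that is $r$-fair for every even~$r\geq4$.
\end{proposition}

\begin{proof}
Call an edge \emph{safe} at its end~$Q$ if one of the following holds, with the coordinate along that edge listed first:
\begin{enumerate}
\item[(S1)] it has a crossing distance at most~$1/2$ from~$Q$;
\item[(S2)] it has a crossing distance at most~$0.51$, and $(1/2,1/4)\notin R(Q)$;
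\item[(S3)] it has a crossing distance at most~$3/4$, and $(1/2,1/6)\notin R(Q)$.
\end{enumerate}
For even~$r\geq4$, each mark has a coordinate that is at least~$1/2$.
If this coordinate is less than~$0.51$, the other one is at least~$1/4$.
If it is less than~$3/4$, the other one is at least $\lfloor r/4\rfloor/r\geq1/6$.
So $R(Q)$ contains no mark when both edges are safe at~$Q$.

Set $\varepsilon=10^{-3}$ and $\omega_j=(1+\varepsilon)^{\lfloor|j-m|/10\rfloor}$, with $m=O(\log n)$ large enough for the condition on the outer weights.
Take a minimal staircase, and put $\Lambda=2.001$.
By Lemma~\ref{lem:cross}, an edge whose ends have equal weights is safe at both ends.
The other edges are at least ten apart.
Each of them satisfies~(S1) at its heavier end~$Q'$, and has crossing distance $p\leq1/2+\varepsilon/4$ from its lighter end~$Q$.
It is therefore safe at~$Q$, unless $(1/2,1/4)\in R(Q)$.

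Consider an edge~$e$ for which this happens, and put $Q$ and~$Q'$ in standard position.
Let $Q^+=(1,1)$ and $(1+h^+,1)$ be the two corners beyond~$Q$.
Let $b$ be the least height of~$\gamma$ at abscissa~$1/2$, so that $1/4<b\leq1/2$.
We need three estimates.

First, \eqref{eq:P1} for the point $(1/2,b)$ of~$\bar R(Q)$ gives
\begin{equation}\label{eq:even1}
(1/2-v)\,h\geq(1/\Lambda-3\varepsilon/2)\,b\geq0.49\,b\qquad\text{whenever }(1/6,v)\in\bar R(Q').
\end{equation}
Taking $v=0$ shows that $h\geq0.98\,b$.

Second, replace the three corners $(1,0)$, $(1,1)$, $(1+h^+,1)$, which have equal weights, by $(1/2,0)$, $(1/2,b)$, $(1+h^+,b)$.
By two applications of~\eqref{eq:rect} and by $D(1/2,b)=0$, the sum of their areas changes by $h^+(1-b)-b/2-2D(1,1)$.
This is nonnegative, so $h^+>1/6$.

Third, apply~\eqref{eq:P2} to $Q$ and its neighbour~$Q^+$.
For this pair, our point of~$\bar R(Q)$ has coordinates $(b,1/2)$, and we get
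\begin{equation}\label{eq:even2}
1/2-u\geq\bigl(1/\Lambda-3\varepsilon/(2h^+)\bigr)\,b\geq0.49\,b\qquad\text{whenever }(u,1/6)\in\bar R(Q^+).
\end{equation}

Now raise~$e$ to height $t=(4b-1)/3$.
Note that $0<t\leq2b/3$, so that $t\leq1/3$, $t\leq h$, and $t/2<0.49\,b$.
Only three edges change.
\begin{itemize}
\item The edge~$e$ now meets~$\gamma$ at an abscissa between $1-p$ and~$1/2$. It satisfies~(S1) at~$Q'$. It satisfies~(S2) at~$Q$, because the point with new coordinates $(1/2,1/4)$ is $(1/2,b)\in\gamma$.
\item The other edge at~$Q'$ satisfies~(S1) at its far end. Its crossing distance from~$Q'$ is $(h/2+t)/(h+t)\leq3/4$. The point tested in~(S3) had old coordinates $(1/6,v)$ with $(1/2-v)h=t/2$, so (S3) holds by~\eqref{eq:even1}.
\item The edge~$QQ^+$ satisfies~(S1) at~$Q$. Its crossing distance from~$Q^+$ is $1/(2-2t)\leq3/4$. The point tested in~(S3) had old coordinates $(u,1/6)$ with $1/2-u=t/2$, so (S3) holds by~\eqref{eq:even2}.
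\end{itemize}
The repairs at different edges do not interact, and making all of them gives a fair staircase.
\end{proof}

\section{An odd number of twins}\label{sec:odd}

For odd~$r$, the central mark can be violated at any corner, even when both edges are bisected.
We show that such corners are never adjacent and that they can all be repaired at once.

\begin{proposition}\label{prop:odd}
For every odd~$r\geq7$, there is an $r$-fair staircase with $O(r\log n)$ edges.
\end{proposition}

\begin{proof}
Set $\varepsilon=10^{-4}/r$ and $\omega_j=(1+\varepsilon)^{|j-m|}$, with $m=O(r\log n)$ large enough, and take a minimal staircase.
Put
\[ c=\frac{r-1}{2r},\qquad c'=1-c,\qquad \Lambda=2.001,\qquad \xi=\frac{1.001}{r}. \]
Then $c\geq3/7$, $\xi\leq0.143$, and $c/\xi\geq2.99$.
Every crossing distance~$d$ given by Lemma~\ref{lem:cross} is within~$\varepsilon/4$ of~$1/2$, so $c<d<c'$ and $\Lambda(d-c)\leq\xi$.
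Every mark other than~$(c,c)$ has a coordinate that is at least~$c'$, and so it lies in no region.
Call a corner \emph{bad} if its region contains~$(c,c)$.

\smallskip\noindent\emph{Neighbours of a bad corner.}
Let $Q$ be bad and let $Q'$ be a neighbour, in standard position.
For $(u,v)\in\bar R(Q')$, Corollary~\ref{cor:pair} gives
\begin{align}
\Lambda(q'-v)\,uh&\geq c\,(u-\xi),\label{eq:O1}\\
\bigl(c-\Lambda(p'-u)\bigr)\,vh&\leq\xi c.\label{eq:O2}
\end{align}
Taking $(u,v)=(p',0)$ in~\eqref{eq:O1} shows that $h>0.3$. Moreover,
\begin{equation}\label{eq:O3}
(0.374,\,c)\notin R(Q').
\end{equation}
Indeed, for this point \eqref{eq:O1} would give $h\geq(c/\xi)(1-\xi/0.374)>1$, whereas \eqref{eq:O2} would give $h\leq\xi/(c-0.253)<1$.
In particular, no two adjacent corners are bad.

\smallskip\noindent\emph{The repair.}
For each bad corner~$Q_j$, push~$e_j$ by~$\tau_j\ell_{j+1}$, where $\tau_j=(q_j-c)/c'$.
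These numbers satisfy
\[ 0<\tau_j\leq0.126,\qquad \Lambda c'\tau_j\leq\xi,\qquad c'(1-\tau_j)=p_{j+1},\qquad c(1-\tau_j)>0.374. \]
Put $\tau_j=0$ if $Q_j$~is not bad.
We check each corner~$Q_i$ of the new staircase.

If $Q_i$~is bad, then $e_i$~keeps its length and has a crossing distance at most $p_i<c'$ from~$Q_i$, while $e_{i+1}$~now has a crossing distance at most~$c$.
This excludes all marks.

Suppose next that neither $Q_i$ nor~$Q_{i+1}$ is bad.
Then $Q_i$~does not move, $e_{i+1}$~is not shortened, and the length of~$e_i$ is multiplied by $1-\tau_{i-1}$.
Both crossing distances remain at most~$c'$, so only the mark~$(c,c)$ is in question.
It is excluded by~\eqref{eq:O3} if $Q_{i-1}$~is bad, and by the fact that $Q_i$~is not bad otherwise.

\smallskip\noindent\emph{The corner before a bad corner.}
It remains to treat the case where $Q=Q_{i+1}$ is bad.
Put $Q$ and $Q'=Q_i$ in standard position in the old staircase, and write $\tau=\tau_{i+1}$ and $\tau'=\tau_{i-1}$.
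After the repair, $Q'$~is at~$(0,\tau)$, the edge~$e_{i+1}$ has length~1, and $e_i$~has length $(1-\tau')h+\tau$.
Note that $c'(1-\tau')\geq q'$, with equality if $Q_{i-1}$~is bad.

Suppose that the new region of~$Q'$ contains the mark with coordinate~$u$ along~$e_{i+1}$ and coordinate $\alpha=1-1/r-u$ along~$e_i$.
This means that the point $(u,-vh)$ is above~$\gamma$, where
\begin{equation}\label{eq:v}
vh=\alpha(1-\tau')h-(1-\alpha)\tau.
\end{equation}
Since $(c',c)$ is below~$\gamma$ and $\tau<c$, we have $u<c'$. Hence $u\leq c\leq\alpha$.
As $h>0.3$, equation~\eqref{eq:v} gives $v>0$.
So $(u,v)$ lies in the old region of~$Q'$, and in particular $v<q'$.
We reach a contradiction in each of four cases.

\emph{(i) $\alpha\geq1-2/r$.}
Then $v\geq\frac57\cdot0.874-\frac27\cdot0.126/0.3>0.504>q'$.

\emph{(ii) $c'\leq\alpha\leq1-3/r$.}
Then $u\geq2/r$, so \eqref{eq:O1} gives $\Lambda(q'-v)h\geq0.499\,c$.
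But \eqref{eq:v} gives $\Lambda(q'-v)h\leq\Lambda c\tau\leq0.253\,c$.

\emph{(iii) $\alpha=u=c$, and $Q_{i-1}$~is not bad.}
By \eqref{eq:O1} and~\eqref{eq:v},
\[ c-\xi\leq\Lambda(q'-v)h\leq\xi h+\xi. \]
Thus $h\geq0.99$, and $vh=ch-c'\tau>0.35$.
But \eqref{eq:O2} gives $vh\leq\xi c/(c-\xi)<0.22$.

\emph{(iv) $\alpha=u=c$, and $Q_{i-1}$~is bad.}
Here $q'-c(1-\tau')=2q'/(r+1)\leq0.126$, so \eqref{eq:O1} and~\eqref{eq:v} give
\begin{equation}\label{eq:O4}
0.285\leq c-\xi\leq\Lambda(q'-v)h\leq0.253\,h+0.143.
\end{equation}
Thus $h\geq0.56$, and \eqref{eq:v} gives $v\geq0.24$.
Let $L$ be the old length of~$e_{i-1}$.
Apply~\eqref{eq:O1} to the bad corner~$Q_{i-1}$ and its neighbour~$Q_i$.
For this pair, our point has coordinates~$(v,c)$, and $1/L$ plays the role of~$h$.
We obtain $1/L\geq(c/\xi)(1-\xi/v)>1$.
Finally, apply Lemma~\ref{lem:push} to $Q_{i-1},Q_i,Q_{i+1}$ with the points $(c,c)$, $(v,c)$, $(c,c)$.
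The weights involved differ by a factor of at most $(1+\varepsilon)^3<\Lambda/2$, so after division by~$c$ we get
\[ \xi Lh+\Lambda(q'-v)h+\xi\geq ch+c. \]
As $L<1$, it follows that $\Lambda(q'-v)h\geq0.285\,(1+h)$, which contradicts~\eqref{eq:O4}.
\end{proof}

\section{Many twins}\label{sec:many}

When $r$~is large, the crossing points may come close to the ends of the edges.
The weights can then grow by a power of~$r$ at each corner.

\begin{proposition}\label{prop:many}
For all $r$ larger than an absolute constant, there is an $r$-fair staircase with $O(\log n/\log r+r\log r)$ edges.
The implied constant is absolute.
\end{proposition}

\begin{proof}
Put
\[ \delta=1/r,\qquad \kappa=(400\delta)^{1/6},\qquad K=1/\kappa-1,\qquad \eta=\kappa^3/20,\qquad \tau=3\delta/\kappa. \]
For large~$r$ we have $\kappa\leq1/3$ and $K\geq r^{1/7}$. Also $\delta\leq\eta$ and $\tau\leq\kappa/2$.
Define
\[ \omega_{m\pm i}=\prod_{l=1}^i\min\bigl((1+\delta)^{l-1},K\bigr). \]
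The condition on the outer weights holds for some $m=O(\log n/\log r+r\log r)$.
Take a minimal staircase.
Corollary~\ref{cor:pair} applies with $\Lambda=1/\kappa$, and the crossing distances lie in $[\kappa,1-\kappa]$.
Since $\omega_{j+1}/\omega_j\leq(1+\delta)\,\omega_j/\omega_{j-1}$, we also have $p_j+q_j\leq1+\delta$.

Call a corner \emph{$\theta$-heavy} if its region contains a point~$(a,b)$ with $a+b\geq1-\theta$.
For $\theta\leq\eta$, each coordinate of such a point is within~$2\eta$ of the corresponding crossing distance, and so is at least~$\kappa/2$.

Let $Q$ be $\eta$-heavy and let $Q'$ be a neighbour, in standard position.
Taking $(u,v)=(p',0)$ in~\eqref{eq:P1} gives
\[ h\geq b\,(\kappa-2\eta/\kappa)\geq\kappa^2/4. \]
Moreover, $Q'$~is not $\eta$-heavy.
Otherwise we may assume that $h\leq1$, by exchanging the roles of the two corners, and then \eqref{eq:P1} gives $4\eta\geq\kappa ub\geq\kappa^3/4$, which is false.

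For each $\delta$-heavy corner~$Q_j$, push~$e_j$ by~$\tau\ell_{j+1}$.
We claim that no corner of the new staircase is $\delta$-heavy.
This suffices, because the coordinates of each mark add up to $1-\delta$.

At a corner that was $\delta$-heavy, each point of the new region was in the old region, say with coordinates~$(a,b)$, where $b\leq1-\kappa$.
Its new coordinates add up to at most
\[ a+\frac{b-\tau}{1-\tau}\leq a+b-\tau(1-b)\leq1+\delta-\tau\kappa<1-\delta. \]
At any other corner with no $\delta$-heavy neighbour, the region can only shrink.
If $Q_{i-1}$~was $\delta$-heavy and $Q_{i+1}$~was not, the new coordinates at~$Q_i$ add up to at most $(1-\eta)/(1-\tau)$.

Finally, suppose that $Q=Q_{i+1}$ was $\delta$-heavy, as witnessed by~$(a,b)$, and put $Q$ and $Q'=Q_i$ in standard position.
Consider a point $(u,y)$ of the plane that belongs to the new region of~$Q'$.
If $y\leq0$, put $v=-y/h$; then $u+v<1-\eta$.
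If $y>0$, put $v=0$; since $y\leq\tau\leq b$, we have $u<1-a\leq1-\eta$.
In both cases, the new coordinates of the point add up to at most
\[ \frac{u+v+\tau/h}{1-\tau}\leq\frac{1-\eta+12\delta/\kappa^3}{1-\tau}. \]
This bound, and hence the previous one, is less than $1-\delta$, because $12\delta/\kappa^3+\tau+\delta\leq16\delta/\kappa^3=\kappa^3/25<\eta$.
\end{proof}

\section{Lower bounds and the main theorem}\label{sec:lower}

The following lemma adapts the argument given for two twins in~\cite{APP}.

\begin{lemma}\label{lem:sync}
Let $W=B_1\cdots B_s$, where the factors of odd index use an alphabet~$\Sigma$ and those of even index use a disjoint alphabet~$\Sigma'$.
Suppose that $|B_i|>d+r(|B_{i+2}|+|B_{i+4}|+\cdots)$ for all~$i\geq2$.
Then $g_r(W)\geq\min\bigl(d,\sum_ig_r(B_i)\bigr)$.
\end{lemma}

\begin{proof}
Take $r$-twins that omit at most $d$~letters, and let $s\geq2$.
Their common word has at least $(|B_2|-d)/r$ letters from~$\Sigma'$.
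This is more than $|B_4|+|B_6|+\cdots$, so every twin uses a letter of~$B_2$.
Hence the part of each twin inside~$B_1$ is the longest prefix of the common word over~$\Sigma$.
So the twins restrict to $r$-twins in~$B_1$ and in $B_2\cdots B_s$, and by induction to $r$-twins in every~$B_i$.
\end{proof}

\begin{proposition}\label{prop:lower}
Fix $r\geq2$. Then $g_r(n)\geq(1-o(1))\,(r-1)\ln n/\ln(r+1)$.
For every fixed~$k\geq2$, some word~$W$ of length~$n$ over $k$~letters has $g_r(W)=\Omega\bigl((\log n)^{k-1}\bigr)$.
\end{proposition}

\begin{proof}
Let $s$ be the largest integer with $s(r+1)^{s-1}\leq n$.
Take alternating runs of zeros and ones, with $|B_i|=rs(r+1)^{s-i}-1$ for $2\leq i\leq s$, and with $B_1$~making up the total length~$n$.
Then $g_r(B_i)=r-1$ for~$i\geq2$, and Lemma~\ref{lem:sync} applies with $d=(r-1)(s-1)$.
This proves the first statement.

For $k\geq3$, we use induction on~$k$.
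Take $s=\lfloor\ln n/(3\ln(r+1))\rfloor$ and $|B_i|=\lfloor\sqrt n\rfloor(r+1)^{s-i}$ for~$i\geq2$, again with $B_1$~making up the length.
Let the factors of even index be extremal words over $k-1$~letters, and let the others be runs of the $k$th letter.
For large~$n$, Lemma~\ref{lem:sync} applies with $d=\sqrt n/2$, and each of the $\lfloor s/2\rfloor$ factors of even index contributes $\Omega((\log n)^{k-2})$.
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant~$C$ such that, for $r=4$ and for every~$r\geq6$, all sufficiently large~$n$ satisfy
\[ \frac12\,\frac{r\ln n}{\ln r}\;\leq\; g_r(n)\;\leq\; C\,\frac{r\ln n}{\ln r}. \]
\end{theorem}

\begin{proof}
The lower bound follows from Proposition~\ref{prop:lower}, since $(r-1)/\ln(r+1)>r/(2\ln r)$ for~$r\geq4$.
For $r$ larger than an absolute constant, the upper bound follows from Lemma~\ref{lem:twins} and Proposition~\ref{prop:many}.
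For each of the finitely many remaining values, Lemma~\ref{lem:twins} and Proposition~\ref{prop:even} or~\ref{prop:odd} give $g_r(n)=O(\log n)$.
\end{proof}

\section{Discussion}

\subsection{Two, three, and five twins}

By Bukh's bound, Theorem~\ref{thm:main} cannot extend to~$r=2$.
The two remaining values are $r=3$ and~$r=5$, and for them we prove no upper bound.
The obstacle in Section~\ref{sec:odd} is quantitative: for $r=5$, Corollary~\ref{cor:pair} just fails to exclude two adjacent bad corners.
We expect that $g_3(n)$ and~$g_5(n)$ are also of order~$\log n$.

\subsection{Larger alphabets}

By Proposition~\ref{prop:lower}, no number of twins gives a logarithmic bound over three or more letters.
For two twins in ternary words, see also~\cite{BR}.
It is natural to ask whether $(\log n)^{k-1}$ is the true order over $k$~letters once $r$~is large in terms of~$k$.
Our proof of the upper bound relies on the path being planar, and we do not know how to extend it.

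\end{document}
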